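\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times}

\newcommand{\B}{{\mathbb{B}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ze}{{\zeta}}
\newcommand{\zb}{{\bar z}}

\newtheorem{majortheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{example}{Example}
\newtheorem*{formula}{Formula}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium moments and Springer's conjecture]
{Moments of equilibrium measures and Springer's conjecture on inverse coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{univalent function, inverse coefficients, equilibrium measure,
area theorem, Catalan numbers}

\subjclass[2020]{Primary 30C50. Secondary 30C55, 31A15.}

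\begin{abstract}
In 1951 Springer conjectured that if $z+b_1z^{-1}+\cdots$ is univalent outside
the unit disk, then the odd coefficients of its inverse are bounded by the
Catalan numbers. We prove the conjecture, find the extremal functions, and
obtain the sharp bound for every prescribed constant term. The proof
majorizes each coefficient by an average of moments of equilibrium measures,
and shows that these moments are largest for a segment.

We also give an asymptotically sharp bound for the even coefficients.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{introduction}

Let $\Sigma$ be the class of functions
$$F(z)=z+b_0+\sum_{j=1}^\infty b_jz^{-j}$$
that are holomorphic and univalent for $1<|z|<\infty$, and let $\Sigma_0$ be
the subclass with $b_0=0$. The set $K$ of values omitted by $F$ is a continuum
of logarithmic capacity $1$. If $\mu_K$ denotes its equilibrium measure, then
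$b_0=\int w\,d\mu_K(w)$ is the \emph{conformal centroid} of $K$. Near infinity
the inverse function has an expansion
$$F^{-1}(w)=w-b_0+\sum_{k=1}^\infty B_kw^{-k},$$
and $\log|F^{-1}|$ is the Green's function of the complement of $K$. Our
problem is to find how large $|B_k|$ can be.

The model is $F(z)=z+1/z$, which omits the segment
$$L=[-2,2].$$
Write $d\sigma(x)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ for the semicircle law on $L$.
Its odd moments vanish, and its even moments are the Catalan numbers
$$C_m=\int_L x^{2m}\,d\sigma(x)=\frac{(2m)!}{m!\,(m+1)!}.$$
The model has $B_{2n-1}=-C_{n-1}$ and $B_{2n}=0$. Springer \cite{Sp}
conjectured that no function in $\Sigma_0$ has a larger coefficient of odd
index. Our first result proves this, and our second treats the even indices.

\begin{majortheorem}\label{odd}
Suppose $F\in\Sigma$ and $n\geq2$. Then
\begin{equation}\label{main}
|B_{2n-1}|\leq\int_L(x+|b_0|)^{2n-2}\,d\sigma(x).
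\end{equation}
In particular, Springer's conjecture is true: for $F\in\Sigma_0$,
$$|B_{2n-1}|\leq\frac{(2n-2)!}{n!\,(n-1)!}.$$

Equality holds in \eqref{main} if and only if $K$ is a segment of length $4$
lying on a line through the origin.
\end{majortheorem}

\begin{majortheorem}\label{even}
Suppose $F\in\Sigma_0$ and $n\geq1$. Then
$$|B_{2n}|\leq\sqrt{C_{n-1}C_n}.$$

This bound is asymptotically sharp, and as $k\to\infty$ through all integers,
\begin{equation}\label{asymp}
\sup_{F\in\Sigma_0}|B_k|\sim\sqrt{\frac2\pi}\;\frac{2^k}{k^{3/2}}.
\end{equation}
\end{majortheorem}

The case $n=1$ of \eqref{main} is the classical inequality $|b_1|\leq1$, since
$B_1=-b_1$. Springer proved his conjecture for $n=2$, Kubota \cite{Ku} for
$n=3,4,5$, and Schober \cite{Sc} for $n\leq7$. Tammi \cite{Ta} extended some
of Schober's estimates to functions omitting a disk. Other individual values
of $n$ may have been treated since, but we know of no earlier result covering
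infinitely many $n$. For general $k$ one has the elementary estimate
$|B_k|\leq2^k/k$ in $\Sigma_0$, which by \eqref{asymp} is too large by a
factor of order $\sqrt k$.

For the class $S$ of normalized univalent functions in the disk, the inverse
coefficient problem was solved by L\"owner \cite{Lo} in 1923. His proof
writes each coefficient as a sum of integrals that are all positive for the
Koebe function. Recentering at the conformal centroid introduces terms of both
signs, so that argument does not carry over to $\Sigma_0$.

Our approach resembles that of Baernstein, Laugesen and Pritsker \cite{BLP}. They
proved that $L$ maximizes $\int\phi(\Real w)\,d\mu_K$, for convex $\phi$, among
continua of capacity $1$ with conformal centroid $0$. They use Green's formula
to pass from $\phi$ to its second derivative. They then extend the difference
between $K$ and $L$ to a function of one more real variable, and find its sign
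from a differential inequality that is an equality for the segment. Our proof
has similar steps, with a different extension. Theirs is a $*$-function in the
sense of Baernstein \cite{Ba}, built on vertical lines. Ours consists of the
circle means of
$$u(z)=b_0+z+\sum_{j=1}^\infty b_j\zb^{\,j},\qquad |z|<1,$$
the Poisson integral of the boundary values of $F$.

Two facts make this extension suitable. First, each circle mean is again a
moment of the equilibrium measure of a continuum, because the multipliers
$r^{j-1}$ preserve univalence. Second, $|B_k|$ is at most the area mean of
$|u|^{k-1}$. Both are established in \S\ref{prelims}.
Theorem~\ref{odd} is proved in \S\ref{odd_proof}, and \S\ref{applications}
contains a sharp refinement of L\"owner's theorem and a stability estimate.
Theorem~\ref{even} is proved in \S\ref{even_proof}. In \S\ref{realpart} we
combine our method with the theorem of \cite{BLP} itself.

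\section{\bf Function theoretic preliminaries}
\label{prelims}

Set $\B(r)=\{z:|z|<r\}$ and $\B=\B(1)$, and let $dA$ denote area measure. Fix
$F\in\Sigma$. We need two classical inequalities; see \cite[Chapters 2 and
4]{Du}. The area theorem says
\begin{equation}\label{areathm}
\sum_{j=1}^\infty j|b_j|^2\leq1.
\end{equation}
Goluzin's inequality, a consequence of the Grunsky inequalities, concerns the
difference quotient $D(z,z')=(F(z)-F(z'))/(z-z')$. It says that for
$|z|,|z'|>1$,
\begin{equation}\label{goluzin}
|\log D(z,z')|^2\leq\log\frac1{1-|z|^{-2}}\,\log\frac1{1-|z'|^{-2}},
\end{equation}
where the branch of $\log D$ vanishes at infinity. We also recall that $\mu_K$
is harmonic measure at infinity, and so is the image of $d\theta/2\pi$ under
the boundary values $F(e^{i\theta})$; see \cite[Chapter 4]{Ran}.

Write $F(z)=z+\eta(z)$. By univalence $F$ is bounded for $1<|z|<2$, and hence
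$\eta$ is bounded for $|z|>1$. Thus
$$u(z)=z+\eta(1/\zb)=b_0+z+\sum_{j=1}^\infty b_j\zb^{\,j}$$
is a bounded harmonic function in $\B$. Its derivatives are
$$u_z=1,\qquad u_{\zb}=\xi,\qquad\text{where}\quad
\xi(z)=\sum_{j=1}^\infty jb_j\zb^{\,j-1}.$$
By \eqref{areathm}, $\xi\in L^2(\B)$. The function $u$ is familiar as an
explicit quasiconformal extension of $F$ in the case $\sup|\xi|<1$; see
\cite{Kr}. We make no such assumption.

For $0<r<1$ define
$$F_r(\ze)=\ze+\frac1r\,\eta\Big(\frac\ze r\Big)
=\ze+\frac{b_0}r+\sum_{j=1}^\infty r^{j-1}b_j\ze^{-j},\qquad|\ze|>r.$$
Then
\begin{equation}\label{circle}
u(r\ze)=rF_r(\ze),\qquad|\ze|=1.
\end{equation}

\begin{lemma}\label{univalent}
For each $r\in(0,1)$, the function $F_r$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
Take distinct $\ze,\ze'$ of modulus greater than $1$, and put $z=\ze/r$ and
$z'=\ze'/r$. Then
$$\frac{F_r(\ze)-F_r(\ze')}{\ze-\ze'}
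=1+\frac1{r^2}\,\frac{\eta(z)-\eta(z')}{z-z'}
=\frac{D(z,z')-(1-r^2)}{r^2}.$$
Since $|z|,|z'|>1/r$, inequality \eqref{goluzin} gives
$|\log D(z,z')|<-\log(1-r^2)$. Therefore $|D(z,z')|>1-r^2$, and the quotient
above is not zero.
\end{proof}

Let $K_r$ be the set omitted by $F_r$ on $|\ze|>1$. It is a continuum with
capacity $1$ and conformal centroid $b_0/r$. By \eqref{circle}, every
continuous function $\Phi$ on $\C$ satisfies
\begin{equation}\label{moment}
\frac1{2\pi}\int_{-\pi}^\pi\Phi(u(re^{i\theta}))\,d\theta
=\int_{K_r}\Phi(rw)\,d\mu_{K_r}(w).
\end{equation}

The next lemma is the classical area principle, applied with a weight to each
of the functions $F_r$.

\begin{lemma}\label{area}
If $W:\C\to[0,\infty)$ is continuous and $0<r\leq1$, then
$$\int_{\B(r)}W(u)\,|\xi|^2\,dA\leq\int_{\B(r)}W(u)\,dA.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume $r<1$, and by uniform approximation on
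the range of $u$ we may assume $W$ is smooth. Choose a smooth $1$-form
$\omega$ on $\C$ with $d\omega=W\,dA$. The Jacobian of $u$ is $1-|\xi|^2$. So
Stokes' theorem and \eqref{circle} give
$$\int_{\B(r)}W(u)(1-|\xi|^2)\,dA=\int_{|z|=r}u^*\omega
=\lim_{\rho\downarrow1}\int_{|\ze|=\rho}(rF_r)^*\omega,$$
the last step because $F_r$ is holomorphic across the unit circle. By
Lemma~\ref{univalent}, $rF_r$ carries the circle $|\ze|=\rho>1$ to a smooth,
positively oriented Jordan curve. The integral of $\omega$ over that curve
equals the integral of $W$ over its interior, which is nonnegative.
\end{proof}

The pointwise inequality $|\xi|\leq1$ can fail badly. Indeed
$|\xi(z)|=|z|^{-2}|1-F'(1/\zb)|$, and this is unbounded when
$F(z)=z(1+z^{-3})^{2/3}$. Lemma~\ref{area} will serve in its place.

We turn to the coefficients. For an entire function $Q$ and large $R$, set
$$\alpha(Q)=\frac1{2\pi i}\int_{|w|=R}\frac{Q(w)}{F^{-1}(w)}\,dw,\qquad
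\beta(Q)=\frac1{2\pi i}\int_{|w|=R}Q(w)F^{-1}(w)\,dw.$$
Thus $B_k=\beta(w^{k-1})$.

\begin{formula}
For every $F\in\Sigma$ and every entire function $Q$,
\begin{equation}\label{identities}
\alpha(Q)=\frac1\pi\int_\B Q(u)\,dA,\qquad
\beta(Q)=-\frac1\pi\int_\B Q(u)\,\xi\,dA.
\end{equation}
Consequently
\begin{equation}\label{majorant}
\max\{|\alpha(Q)|,|\beta(Q)|\}\leq\frac1\pi\int_\B|Q(u)|\,dA
=\int_0^1\int_{K_r}|Q(rw)|\,d\mu_{K_r}(w)\,2r\,dr.
\end{equation}
\end{formula}

\begin{proof}
Let $P$ be a primitive of $Q$. Substitute $w=F(\ze)$ and integrate by parts.
For every $\rho>1$ this gives
\begin{equation}\label{parts}
\begin{aligned}
\alpha(Q)&=\frac1{2\pi i}\int_{|\ze|=\rho}P(F(\ze))\,\frac{d\ze}{\ze^2},\\
\beta(Q)&=-\frac1{2\pi i}\int_{|\ze|=\rho}P(F(\ze))\,d\ze.
\end{aligned}
\end{equation}
For $0<r<1$, apply the complex form of Green's formula to $P(u)$ on $\B(r)$.
Since $d\zb=-r^2z^{-2}\,dz$ on $|z|=r$, we obtain
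\begin{equation}\label{green}
\begin{aligned}
\frac1\pi\int_{\B(r)}Q(u)\,dA&=\frac{r^2}{2\pi i}\int_{|z|=r}P(u)\,\frac{dz}{z^2},\\
\frac1\pi\int_{\B(r)}Q(u)\,\xi\,dA&=\frac1{2\pi i}\int_{|z|=r}P(u)\,dz.
\end{aligned}
\end{equation}
On the right sides put $z=r^2\ze$ with $|\ze|=1/r$. Then $1/\zb=\ze$, and so
$$u(z)=F(\ze)-(1-r^2)\ze.$$
Now $F$ is bounded near the unit circle and $P$ is uniformly continuous on
bounded sets. Hence $P(u(z))-P(F(\ze))\to0$ uniformly as $r\to1$. Comparing
\eqref{green} with \eqref{parts} for $\rho=1/r$, and letting $r\to1$, proves
\eqref{identities}.

The bound for $\alpha(Q)$ is immediate. For $\beta(Q)$, apply
Lemma~\ref{area} with $W=|Q|$:
$$|\beta(Q)|\leq\frac1\pi\int_\B|Q(u)|\,\frac{1+|\xi|^2}2\,dA
\leq\frac1\pi\int_\B|Q(u)|\,dA.$$
The equality in \eqref{majorant} follows from \eqref{moment}.
\end{proof}

For example, $Q(w)=w^2$ and $b_0=0$ in \eqref{identities} yield the known
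relation $B_3=-(b_3+b_1^2)$.

\section{\bf Proof of Theorem~\ref{odd}}
\label{odd_proof}

Put $c=|b_0|$. We compare $F$ with $z+c+1/z$, whose harmonic extension is
$$v(z)=c+2\Real z.$$
The image of $dA/\pi$ on $\B$ under $2\Real z$ is $\sigma$. For integers
$m\geq0$ and for $0\leq r<1$, define
$$M_m(r)=\frac1{2\pi}\int_{-\pi}^\pi|u(re^{i\theta})|^{2m}\,d\theta,\qquad
N_m(r)=\frac1{2\pi}\int_{-\pi}^\pi v(re^{i\theta})^{2m}\,d\theta.$$
These functions are smooth in $r$. They are linked by the following
differential inequality.

\begin{claim}
For $m\geq1$ and $0<r<1$,
\begin{equation}\label{diffineq}
rM_m'(r)\leq8m(2m-1)\int_0^rM_{m-1}(t)\,t\,dt.
\end{equation}
The functions $N_m$ satisfy the same relation with equality.
\end{claim}

We first deduce the theorem. Let $h_m=N_m-M_m$. Then $h_0\equiv0$ and
$h_m(0)=0$, and the Claim gives
\begin{equation}\label{difference}
rh_m'(r)\geq8m(2m-1)\int_0^rh_{m-1}(t)\,t\,dt,\qquad m\geq1.
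\end{equation}
By induction, $h_m\geq0$ on $[0,1)$ for all $m$. Multiplying by $2r$ and
integrating, we find
\begin{equation}\label{areamean}
\frac1\pi\int_\B|u|^{2m}\,dA\leq\frac1\pi\int_\B v^{2m}\,dA
=\int_L(x+c)^{2m}\,d\sigma(x).
\end{equation}
By \eqref{majorant} with $Q(w)=w^{2m}$, the left side is at least
$|B_{2m+1}|$. Taking $m=n-1$ proves \eqref{main}.

For the equality statement, let $m=n-1\geq1$. Parseval's identity and
\eqref{areathm} show that
\begin{equation}\label{first}
M_1(r)=c^2+r^2+\sum_{j=1}^\infty|b_j|^2r^{2j}
\leq c^2+\frac{3+|b_1|^2}2\,r^2,
\end{equation}
whereas $N_1(r)=c^2+2r^2$. There are two possibilities.

\vspace{.1in}\noindent Case 1. $|b_1|<1$. Then $h_1>0$ on $(0,1)$. By
\eqref{difference} and induction, $h_m>0$ there too. So \eqref{areamean} is
strict, and hence so is \eqref{main}. In this case $K$ is not a segment, since
a segment of capacity $1$ has $|b_1|=1$.

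\vspace{.1in}\noindent Case 2. $|b_1|=1$. By \eqref{areathm},
$F(z)=z+b_0+\lambda^2/z$ with $|\lambda|=1$, and $K=b_0+\lambda L$. Here
$u=b_0+2\lambda\Real(\bar\lambda z)$ and $\xi=\lambda^2$. So
\eqref{identities} gives
$$|B_{2m+1}|=\Big|\int_L(x+\bar\lambda b_0)^{2m}\,d\sigma(x)\Big|
=\Big|\sum_{j=0}^m\binom{2m}{2j}C_j\,(\bar\lambda b_0)^{2m-2j}\Big|.$$
The right side of \eqref{main} is the sum of the moduli of these terms. The
two agree exactly when $(\bar\lambda b_0)^2\geq0$, that is, when
$\bar\lambda b_0$ is real. This means that the line containing $K$ passes
through the origin.

\vspace{.1in}
Only the Claim remains to be proved.

\begin{proof}[Proof of the Claim]
We use the Hardy--Stein method. Green's formula gives
\begin{equation}\label{stein}
2\pi rM_m'(r)=\int_{\B(r)}\Delta|u|^{2m}\,dA.
\end{equation}
Write $|u|^{2m}=u^m\bar u^m$ and $\Delta=4\partial_z\partial_{\zb}$. From
$u_z=1$, $u_{\zb}=\xi$ and $\xi_z=0$ we compute
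$$\Delta|u|^{2m}=4m^2|u|^{2m-2}(1+|\xi|^2)
+8m(m-1)|u|^{2m-4}\Real(\bar u^2\xi),$$
where the last term is absent if $m=1$. Since $2|\xi|\leq1+|\xi|^2$, it follows
that
$$\Delta|u|^{2m}\leq4m(2m-1)\,|u|^{2m-2}(1+|\xi|^2).$$
Insert this in \eqref{stein}, and apply Lemma~\ref{area} on $\B(r)$ with
$W(w)=|w|^{2m-2}$. The result is
$$2\pi rM_m'(r)\leq8m(2m-1)\int_{\B(r)}|u|^{2m-2}\,dA,$$
which is \eqref{diffineq}.

Finally, $v$ is harmonic with $|\nabla v|^2=4$, so that
$\Delta v^{2m}=8m(2m-1)v^{2m-2}$. Green's formula therefore gives equality for
$N_m$.
\end{proof}

\section{\bf Applications of Theorem~\ref{odd}}
\label{applications}

The proof yields two further results with little extra work.

\subsection{Inverse coefficients in the class $S$}

Let $f(z)=z+a_2z^2+\cdots$ be holomorphic and univalent in $\B$, and write
$f^{-1}(w)=\sum_{k\geq1}A_kw^k$ near the origin. L\"owner's theorem \cite{Lo}
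says that $|A_k|\leq C_k$. For odd $k$ we can give the best bound in terms of
$|a_2|$.

\begin{corollary}\label{classS}
For every $f\in S$ and $m\geq1$,
$$|A_{2m+1}|\leq\sum_{j=0}^m\binom{2m}{2j}C_j\,|a_2|^{2m-2j}.$$
For each $a\in[0,2]$, equality is attained with $|a_2|=a$ by the function
$f(z)=z/(1-az+z^2)$.
\end{corollary}

When $|a_2|=2$ the sum equals $C_{2m+1}$, in agreement with L\"owner's bound.
When $a_2=0$ it is only $C_m$.

\begin{proof}
The function $F(z)=1/f(1/z)$ belongs to $\Sigma$ and has $b_0=-a_2$. Since
$1/F^{-1}(w)=f^{-1}(1/w)$, we have $A_k=\alpha(w^{k-1})$. The inequality now
follows from \eqref{majorant} and \eqref{areamean}. For the stated function
$f$ we have $u=-a+2\Real z$, and then \eqref{identities} gives
$A_{2m+1}=\int_L(x-a)^{2m}\,d\sigma(x)$, which is the asserted bound.
\end{proof}

\subsection{Stability in Springer's conjecture}

A function that is nearly extremal for one odd coefficient must be nearly
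extremal for the first, uniformly in the index.

\begin{corollary}\label{stability}
If $F\in\Sigma_0$ and $n\geq2$, then
$$|B_{2n-1}|\leq\frac{3+|b_1|^2}4\,C_{n-1}.$$
\end{corollary}

\begin{proof}
Put $\kappa=(3+|b_1|^2)/4$. Since $c=0$, inequality \eqref{first} reads
$M_1\leq\kappa N_1$. Also $M_m(0)=N_m(0)=0$ for $m\geq1$. The Claim and
induction then give $M_m\leq\kappa N_m$ for all $m\geq1$. Integrate against
$2r\,dr$ and use \eqref{majorant}.
\end{proof}

\section{\bf Proof of Theorem~\ref{even}}
\label{even_proof}

Let $F\in\Sigma_0$. By \eqref{majorant}, the Cauchy--Schwarz inequality and
\eqref{areamean},
$$|B_{2n}|^2\leq\Big(\frac1\pi\int_\B|u|^{2n-1}\,dA\Big)^{2}
\leq\frac1\pi\int_\B|u|^{2n-2}\,dA\cdot\frac1\pi\int_\B|u|^{2n}\,dA
\leq C_{n-1}C_n.$$

To discuss sharpness, introduce the absolute moments
$$J_p=\int_L|x|^p\,d\sigma(x)
=\frac{2^p\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2+2)}.$$
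Then $C_m=J_{2m}$. By Stirling's formula, $J_{k-1}$ is asymptotic to the right
side of \eqref{asymp}, and $\sqrt{C_{n-1}C_n}\sim J_{2n-1}$. Theorem~\ref{odd}
thus gives \eqref{asymp} for odd $k$. It remains to find functions in
$\Sigma_0$ with $|B_{2n}|\sim J_{2n-1}$.

For the segment, the contributions of the two ends to $B_{2n}$ cancel. We bend
it into a circular arc, just enough to make them add. For $0<t<1$ and
$s=\sqrt{1-t^2}$, let
$$F(z)=z+\frac{s^2}{z-it}.$$
Two distinct points have the same image exactly when they are interchanged by
the M\"obius involution $z\mapsto it+s^2/(z-it)$. The fixed points $it\pm s$
of this involution lie on the unit circle, so it interchanges the two sides of
that circle. Hence $F\in\Sigma_0$.

Solving a quadratic equation gives, for large $w$,
\begin{align*}
F^{-1}(w)&=w-\frac{(w-it)-\sqrt{(w-it)^2-4s^2}}2\\
&=w-s^2\int_L\frac{d\sigma(x)}{w-it-sx}.
\end{align*}
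Therefore $B_k=-s^2\int_L(sx+it)^{k-1}\,d\sigma(x)$. Put $p=2n-1$. Because $p$
is odd and $\sigma$ is symmetric,
\begin{equation}\label{arc}
|B_{2n}|=2s^2\Big|\int_0^2\Imag\,(sx+it)^p\,d\sigma(x)\Big|.
\end{equation}

Now choose $t=\pi/p$ and let $n\to\infty$. For $0\leq x\leq1$ we have
$|sx+it|\leq1$, so this interval contributes at most $1$ to \eqref{arc}. That
is negligible compared with $J_p$. For $1\leq x\leq2$ we have, uniformly,
$$\frac{(sx+it)^p}{x^p}=s^p\Big(1+\frac{i\pi}{psx}\Big)^p\to e^{i\pi/x},$$
since $s^p\to1$. Further, the probability measures $2J_p^{-1}x^p\,d\sigma(x)$
on $[0,2]$ converge weakly to the unit mass at $x=2$. We conclude from
\eqref{arc} that
$$|B_{2n}|/J_{2n-1}\to\sin(\pi/2)=1.$$
This finishes the proof of Theorem~\ref{even}. $\quad\square$

\section{\bf Bounds involving $\Real w$}
\label{realpart}

So far we have used \eqref{majorant} with powers of $w$. When $|Q|$ is
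controlled by the real part of $w$, the moments on the right of
\eqref{majorant} are the ones studied in \cite{BLP}. Theorem~2 of that paper
states that if $E\subset\C$ is a continuum with capacity $1$ and conformal
centroid $0$, then
\begin{equation}\label{blp}
\int_E\phi(\Real w)\,d\mu_E(w)\leq\int_L\phi(x)\,d\mu_L(x)
\end{equation}
for every convex $\phi:\R\to\R$.

\begin{theorem}\label{convex}
Let $F\in\Sigma_0$. Suppose $Q$ is entire and $|Q(w)|\leq\phi(\Real w)$ on
$\C$, where $\phi$ is convex. Then
$$\max\{|\alpha(Q)|,|\beta(Q)|\}\leq\int_L\phi\,d\sigma.$$
\end{theorem}

\begin{proof}
Each $K_r$ is a continuum with capacity $1$ and conformal centroid $0$. Apply
\eqref{blp} to $E=K_r$ and the convex function $x\mapsto\phi(rx)$. The right
side of \eqref{majorant} is then at most
$$\int_0^1\frac1{2\pi}\int_{-\pi}^\pi\phi(2r\cos\theta)\,d\theta\,2r\,dr
=\int_L\phi\,d\sigma.\qedhere$$
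\end{proof}

\begin{example}\rm
Take $Q(w)=e^{tw}$ and $\phi(x)=e^{tx}$ with $t>0$. The class $\Sigma_0$ is
invariant under rotation, so for every $F\in\Sigma_0$ and every complex $t$ we
obtain
$$\Big|\sum_{k=1}^\infty\frac{B_k\,t^{k-1}}{(k-1)!}\Big|
\leq\sum_{m=0}^\infty\frac{C_m\,|t|^{2m}}{(2m)!}.$$
Equality holds for $F(z)=z+1/z$ and real $t$. The left side contains the
coefficients of even index while the right side makes no allowance for them,
so this does not follow by adding the bounds in Theorems~\ref{odd} and
\ref{even}.
\end{example}

One question about the individual coefficients is left open. We have not
determined the exact maximum of $|B_{2n}|$ over $\Sigma_0$ for fixed $n$. For
$n=1$ it is $2/3$, by the classical bound for $b_2=-B_2$, and the extremal
continuum is a three-pointed star. By \S\ref{even_proof}, slightly bent arcs
are nearly extremal for large $n$. It would be interesting to know whether the
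extremal continuum is an arc for all large $n$.

\end{document}
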